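\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\hsep}{h_{\mathrm{Sep}}}
\newcommand{\dps}{\mathrm{dps}}
\newcommand{\sos}{\mathrm{sos}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\sound}{\mathsf{s}}
\newcommand{\GCSP}{\textsc{Gap-CSP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

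\title{Unentangled Proofs of Length $O(\sqrt n)$ and\\
a Tight Sum-of-Squares Lower Bound for Nonnegative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two unentangled quantum proofs of $O(\sqrt n)$ qubits suffice to distinguish, with a constant gap, satisfiable bounded-degree constraint systems on $n$ variables from those that are far from satisfiable.
The best previous bound, $O(\sqrt n\log n)$, goes back to Aaronson, Beigi, Drucker, Fefferman, and Shor~[Theory Comput.,~2009].
The acceptance operator of our verifier has nonnegative entries.
We deduce that the sum-of-squares hierarchy needs degree $\Omega(\log d)$ to maximize a quartic form with nonnegative coefficients over the unit sphere of $\bR^d$ up to a small constant error.
This matches the upper bound of Barak, Kelner, and Steurer~[STOC,~2014] and uses no complexity assumption.
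We also remove the $\mathrm{poly}(\log\log d)$ loss from the lower bound of Harrow, Natarajan, and Wu~[Commun. Math. Phys.,~2019] for the Doherty--Parrilo--Spedalieri hierarchy.
\end{abstract}

\section{Introduction}

Quantum proofs that are promised to be unentangled with each other were introduced by Kobayashi, Matsumoto, and Yamakami~\cite{KMY09}.
The main evidence for their power is that they can be much shorter than any known classical certificate.
Blier and Tapp~\cite{BT12} verified an NP-complete problem with two proofs of logarithmic length and an inverse-polynomial gap between completeness and soundness.
Aaronson, Beigi, Drucker, Fefferman, and Shor~\cite{ABDFS09} reached a constant gap for \textsc{3-SAT} with proofs whose total length is roughly the square root of the formula size, and Harrow and Montanaro~\cite{HM13} showed how to merge these proofs into two.

The constant-gap protocols have two steps.
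The first is classical: the PCP theorem~\cite{Din07} turns the formula into an instance of \GCSP{}, that is, a bounded-degree constraint system that is either satisfiable or far from satisfiable.
The second step verifies such an instance on $n$ variables with $O(\sqrt n)$ registers, each holding a superposition of pairs (variable, value).
By the birthday paradox, measuring the registers is likely to reveal both variables of some constraint.
Every register needs $\log n$ qubits to name its variable, so the total length is $O(\sqrt n\log n)$.

The second step has been revisited several times.
It can be carried out with unentangled measurements~\cite{CD10,NZ23}, and Liu and Wu~\cite{LW26} carried it out with a stoquastic verifier, whose acceptance operator has nonnegative entries.
For shorter proofs, Le Gall, Nakagawa, and Nishimura~\cite{LNN12} obtained gap $\Omega(1/n)$ with $O(\log n)$ qubits.
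Chiesa and Forbes~\cite{CF13} obtained gap $\Omega(k^2/n)$ with $k$ registers, which is $\Omega(q^2/(n\log^2 n))$ in terms of the total length $q$.
All of these protocols spend $\Omega(\log n)$ qubits on each value that the verifier sees.

In this paper, we bring this cost down to a constant number of qubits per value.

\begin{theorem}\label{thm:main}
For every $q$ with $\log n\le q\le\sqrt n$, \GCSP{} on $n$ variables can be verified in polynomial time with two unentangled proofs of $O(q)$ qubits and gap $\Omega(q^2/n)$.
The acceptance operator has nonnegative entries.
In particular, $O(\sqrt n)$ qubits suffice for a constant gap.
\end{theorem}

Theorem~\ref{thm:main} concerns the second step only.
Applied to \textsc{3-SAT} it saves a logarithmic factor in the length, but the overhead of the PCP remains.
Like the protocols of~\cite{CD10,LW26}, ours does not have perfect completeness.
We prove in Section~\ref{sec:optimal} that the length $O(\sqrt n)$ is optimal for verifiers with nonnegative entries, as long as the protocol depends on the assignment in a local way.

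\paragraph{Sum-of-squares relaxations.}
Removing the logarithm allows us to determine the degree that the sum-of-squares hierarchy needs for a basic optimization problem.
Let $M$ be a symmetric $d^2\times d^2$ matrix with nonnegative entries and operator norm at most~$1$, and let $f_M(u)=\langle u\otimes u,M(u\otimes u)\rangle$.
Barak, Kelner, and Steurer~\cite{BKS14} proved that the relaxation of degree $O(\varepsilon^{-2}\log d)$ computes the maximum of $f_M$ on the unit sphere up to an additive error $\varepsilon$.

Two results suggested that this degree is close to the truth.
Liu and Wu~\cite{LW26} showed that the resulting running time is essentially optimal under the Exponential Time Hypothesis, but recent preprints refute that hypothesis~\cite{OAI26,MP26}.
Harrow, Natarajan, and Wu~\cite{HNW19} gave an unconditional lower bound of $\log d/\mathrm{poly}(\log\log d)$ for general measurements, with no restriction on the signs of the entries.
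We prove that for every small constant $\varepsilon$ the required degree is $\Theta(\log d)$.
Below, $\sos_D(f)$ is the value of the degree-$D$ relaxation.

\begin{theorem}\label{thm:sos}
There is a constant $c>0$ such that the following holds for all large $d$ and all $\varepsilon\in[d^{-c},c]$.
Some $d^2\times d^2$ matrix $M$ with nonnegative entries and $0\preceq M\preceq I$ satisfies
\[
\sos_D(f_M)\ \ge\ \max_{\|u\|=1}f_M(u)+\varepsilon
\qquad\text{whenever } 4\le D\le c\,\varepsilon^{-1}\log d .
\]
\end{theorem}

The same protocol improves the result of~\cite{HNW19} on the hierarchy of Doherty, Parrilo, and Spedalieri~\cite{DPS04}.
We write $\hsep(M)$ for the largest probability with which a measurement $M$ accepts a separable state, and $\dps_R(M)$ for the upper bound on it given by level $R$ of this hierarchy.

\begin{theorem}\label{thm:dps}
For every $\delta>0$ there is $c>0$ such that, for all large $d$, some measurement $M$ on $\bC^d\otimes\bC^d$ has $\hsep(M)\le\delta$ and $\dps_R(M)\ge1-\delta$ for all $R\le c\log d$.
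\end{theorem}

\paragraph{Our Method.}
We let the revealed variables share most of the bits of their names.
They sit at the leaves of a binary tree, every node of the tree holds a constant number of random bits, and the name of a variable is read along the path from the root to its leaf.
A tree with $\tau$ leaves then reveals $\tau$ values with $O(\tau)$ qubits.

The verifier must check that every variable is revealed with roughly the same probability, since a dishonest prover would otherwise show only a satisfiable part of the instance.
The usual way to test uniformity is to count collisions between independent samples~\cite{GR00}, and Liu and Wu~\cite{LW26} also rely on distribution testing.
Counting alone fails for a tree.
The prover can correlate its branches so that collisions come in rare large bursts, which the verifier never sees.
We prevent this with swap tests.
The verifier descends the two proofs in parallel for as long as their random bits agree, and compares the two copies of every subtree that it reaches.

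The tree has unbounded height, so the analysis cannot afford to lose a constant factor at each level.
Our main lemma shows that when a test rejects rarely, running it on two possibly entangled subtrees doubles the rejection probability up to a lower-order term.
We choose the parameters so that collisions become geometrically rarer towards the root, and then these lower-order terms have a small sum.
Theorems~\ref{thm:sos} and~\ref{thm:dps} follow by the method of~\cite{HNW19}, which substitutes a pseudo-solution of random \textsc{3-XOR}~\cite{Gri01,Sch08} into the honest proof.

\paragraph{Organization.}
Section~\ref{sec:notation} contains the definitions.
Tree samplers and their test are analysed in Section~\ref{sec:samplers}, and Section~\ref{sec:protocol} uses them to prove Theorem~\ref{thm:main}.
Theorems~\ref{thm:sos} and~\ref{thm:dps} are proved in Sections~\ref{sec:sos} and~\ref{sec:dps}.
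Section~\ref{sec:optimal} gives the lower bound on the proof length, and Section~\ref{sec:conclusion} lists open questions.

\section{Notation}\label{sec:notation}

Logarithms are in base~$2$, and $[m]=\{1,\dots,m\}$.
A \emph{$T$-junta} is a real function that depends on at most $T$ of its arguments.

\paragraph{States and measurements.}
Every Hilbert space is finite-dimensional and has a fixed orthonormal basis.
A \emph{state} is a unit vector.
A \emph{measurement} is an operator $M$ with $0\preceq M\preceq I$.
It accepts a state $\xi$ with probability $M[\xi]=\langle\xi,M\xi\rangle$, and it is \emph{nonnegative} if all its entries are nonnegative reals.
For a measurement $M$ on $\cH\otimes\cH$, we let $\hsep(M)$ be the maximum of $M[\phi\otimes\phi']$ over states $\phi,\phi'\in\cH$.
This value does not change if we enlarge $\cH$ and pad $M$ with zeros.

The \emph{swap test} is the projector $P_\cH$ onto the symmetric subspace of $\cH\otimes\cH$.
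It is nonnegative, and $P_\cH[\phi\otimes\phi']=(1+|\langle\phi,\phi'\rangle|^2)/2$.
If $A$ acts on $\cH\otimes\cH$, then $A^{\otimes t}$ acts on $\cH^{\otimes t}\otimes\cH^{\otimes t}$, where the $a$-th copy of $A$ is applied to the $a$-th factors of the two sides.
Note that $P_\cH^{\otimes t}\preceq P_{\cH^{\otimes t}}$.

\paragraph{Problem statements.}
Fix a finite alphabet $\Sigma$, an integer $\Delta\ge1$ and a real $\gamma\in(0,1]$.
All hidden constants may depend on them.
An instance of \GCSP{} is a simple graph $G$ with $n$ vertices and maximum degree at most $\Delta$, together with a set of allowed pairs of labels for each edge.
For an assignment $x\in\Sigma^{V(G)}$, let $\viol_e(x)$ be $1$ if $x$ violates the edge $e$, and $0$ otherwise.
The instance is \emph{far} if every assignment violates at least $\gamma n$ edges.
The problem is to distinguish satisfiable instances from far ones.
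We always assume that $n$ is large enough.

A \emph{protocol} of \emph{length} $\log\dim\cH$ assigns to each $n$-vertex instance a measurement $M$ on $\cH\otimes\cH$.
It has \emph{completeness} $\comp$ and \emph{soundness} $\sound$ if $\hsep(M)\ge\comp$ for satisfiable instances and $\hsep(M)\le\sound$ for far instances.
Its \emph{gap} is $\comp-\sound$.

\begin{definition}\label{def:local}
A protocol is \emph{$T$-local} if, for every instance, $M$ is real and there are real states $\Psi_x\in\cH$, one for each assignment $x$, such that
\begin{enumerate}
\item every coordinate of $\Psi_x$ is a $T$-junta of $x$, and
\item $M[\Psi_x\otimes\Psi_x]=\comp-\sum_e\viol_e(x)\,g_e(x)$, where each $g_e$ is a sum of $T$-juntas.
\end{enumerate}
\end{definition}

\paragraph{Relaxations.}
A \emph{pseudo-expectation of degree $D$} is a linear functional $\pE$ on real polynomials of degree at most $D$ such that $\pE[1]=1$ and $\pE[g^2]\ge0$ whenever $\deg g\le D/2$.
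On the cube $\{\pm1\}^k$, polynomials are regarded as functions.
On the sphere of $\bR^d$, we require that $\pE[(\|u\|^2-1)g]=0$ whenever $\deg g\le D-2$.
We let $\sos_D(f)$ be the supremum of $\pE[f]$ over pseudo-expectations of degree $D$ on the sphere.

The value $\dps_R(M)$ is the maximum of $\mathrm{tr}(M\rho_{A_1B_1})$ over density matrices $\rho$ on systems $A_1,\dots,A_R,B_1,\dots,B_R$ with two properties.
They are supported on the tensor product of the symmetric subspaces of the $A_i$ and of the $B_i$, and they remain positive semidefinite when any set of systems is transposed.

We need the product test of Harrow and Montanaro in the following form.

\begin{lemma}\label{lem:product}
There is an absolute constant $K\ge1$ with the following property.
Let $\phi,\phi'\in\cH^{\otimes t}$ be states with $P_\cH^{\otimes t}[\phi\otimes\phi']=1-\delta$.
After multiplying $\phi'$ by a phase, there is a state $\psi=\psi_1\otimes\dots\otimes\psi_t$ with $\|\phi\otimes\phi'-\psi\otimes\psi\|\le K\sqrt\delta$.
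\end{lemma}

\begin{proof}
Write $\Pi=P_\cH^{\otimes t}$.
By~\cite[Theorem~1]{HM13}, there is an absolute constant $c_0>0$ such that $\Pi[\phi\otimes\phi]\le1-c_0\varepsilon$, where $1-\varepsilon$ is the maximum of $|\langle\phi,\psi\rangle|^2$ over product states $\psi$.
From $\Pi\preceq P_{\cH^{\otimes t}}$ we get $|\langle\phi,\phi'\rangle|^2\ge1-2\delta$, so a suitable phase gives $\|\phi-\phi'\|\le2\sqrt\delta$.
Hence $\|(I-\Pi)(\phi\otimes\phi)\|\le3\sqrt\delta$ and $\varepsilon\le9\delta/c_0$.
Some product state $\psi$ therefore satisfies $\|\phi-\psi\|^2\le2\varepsilon\le18\delta/c_0$, and we can take $K=2+2\sqrt{18/c_0}$.
\end{proof}

\section{Structural Results on Tree Samplers}\label{sec:samplers}

In this section, we encode a string by a short state that reveals a few of its symbols.
We also give a test on two copies of the state which certifies that all positions are revealed about equally often.

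\begin{definition}
A \emph{sampler} consists of a set $W$ of \emph{positions}, a set $\Omega$ of \emph{seeds}, and a set $S(\omega)\subseteq W$ for each seed $\omega$.
All the sets $S(\omega)$ have the same size $\tau$.
The \emph{rate} of the sampler is $\mu=\tau^2/|W|$.
Its Hilbert space $\cH$ has a basis vector $\ket{\omega,y}$ for each $\omega\in\Omega$ and $y\in\Sigma^{S(\omega)}$, and we say that this vector \emph{reveals} the positions in $S(\omega)$, with labels $y$.
The \emph{honest state} of $x\in\Sigma^W$ is
\[
\Psi_x=|\Omega|^{-1/2}\sum_{\omega\in\Omega}\ket{\omega,x_{S(\omega)}}.
\]
\end{definition}

We only use samplers built by the following rules.
Each comes with a \emph{test}, which is an operator on $\cH\otimes\cH$.

\begin{definition}\label{def:operations}
The \emph{trivial sampler} $\mathbf 1$ has one position and one seed, with $\tau=1$.
Its test is $0$.
Given a sampler $\cS$ with test $A$, we define two new samplers.
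\begin{itemize}
\item The sampler $m\cdot\cS$ has positions $[m]\times W$ and seeds $[m]\times\Omega$, and the seed $(i,\omega)$ has the set $\{i\}\times S(\omega)$.
Its space is $\cH'=\bC^m\otimes\cH$ and its test is
\[
P_{\cH'}\Bigl(\sum_{i\ne j}\proj{i,j}\otimes I+\sum_i\proj{i,i}\otimes A\Bigr).
\]
\item The sampler $\cS^t$ has positions $[t]\times W$ and seeds $\Omega^t$, and the seed $(\omega_1,\dots,\omega_t)$ has the set $\bigcup_a\{a\}\times S(\omega_a)$.
Its space is $\cH^{\otimes t}$ and its test is $A^{\otimes t}$.
\end{itemize}
\end{definition}

The rates of $m\cdot\cS$ and $\cS^t$ are $\mu/m$ and $t\mu$.
The test of $m\cdot\cS$ first runs a swap test.
It then measures the two indices, accepts if they differ, and continues with the test of $\cS$ if they agree.
For a state $\psi\in\cH$, we denote the probability of rejection by
\[
r(\psi)=1-A[\psi\otimes\psi].
\]

\begin{observation}\label{obs:basic}
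The test $A$ of every such sampler is nonnegative and satisfies $0\preceq A\preceq P_\cH$.
For every $x$, the number $r(\Psi_x)$ is the probability that $S(\omega)\cap S(\omega')\neq\emptyset$ for independent uniform seeds $\omega,\omega'$.
In particular, it does not depend on $x$ and is at most $\mu$.
\end{observation}

\begin{proof}
We use induction.
The inequality $0\preceq A\preceq P_\cH$ implies that $A$ commutes with the swap of the two copies.
So the two factors in the test of $m\cdot\cS$ commute, and the same inequality holds for that test.
It also holds for $A^{\otimes t}\preceq P_\cH^{\otimes t}$.
Nonnegativity is preserved by sums, products and tensor products.
For the honest state, the two operations replace $r$ by $r/m$ and by $1-(1-r)^t$, and they do the same to the probability of an intersection.
Finally, each position lies in $S(\omega)$ with probability $\tau/|W|$, so the expected size of the intersection is $\mu$.
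\end{proof}

Let $Q_w$ be the projector onto the basis vectors that reveal the position $w$, and let $p_\psi(w)=\|Q_w\psi\|^2$.
We have $\sum_wQ_w=\tau I$.
We measure how evenly a state $\psi$ reveals the positions by its \emph{spread}
\[
\Phi(\psi)=\frac1{\sqrt{\tau|W|}}\sum_{w\in W}\sqrt{p_\psi(w)}.
\]

\begin{observation}\label{obs:spread}
For all states we have $\Phi(\psi)\le1$ and $|\Phi(\psi)-\Phi(\psi')|\le\|\psi-\psi'\|$.
In $\cS^t$, the spread of $\psi_1\otimes\dots\otimes\psi_t$ is the average of the spreads of the $\psi_a$.
\end{observation}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sum_w\|Q_w\xi\|\le\sqrt{\tau|W|}\,\|\xi\|$ for every vector $\xi$.
Apply this to $\psi$ and to $\psi-\psi'$.
The last statement follows from the definition.
\end{proof}

\begin{definition}
A sampler has \emph{defect} at most $\eta$ if every state $\psi$ satisfies $r(\psi)>0$ and
\[
\sqrt{\mu/r(\psi)}\ \le\ \Phi(\psi)+\eta .
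\]
\end{definition}

When the defect is small, no state is rejected with probability much below $\mu$, and a state that comes close to $\mu$ has spread close to~$1$.
The trivial sampler has defect $0$, since $\mu=r=\Phi=1$.
We now study how the two operations affect the defect.

\begin{lemma}\label{lem:choice}
If $\cS$ has defect at most $\eta$, then so does $m\cdot\cS$.
\end{lemma}

\begin{proof}
Write $\psi=\sum_i\sqrt{p_i}\,\ket i\otimes\psi_i$ with states $\psi_i$, and let $r_i=r(\psi_i)>0$.
Since $\psi\otimes\psi$ passes the swap test, we have
\[
r(\psi)=\sum_ip_i^2r_i>0
\qquad\text{and}\qquad
\Phi(\psi)=\sum_i\sqrt{p_i/m}\;\Phi(\psi_i).
\]
H\"older's inequality gives
\[
1=\sum_i(p_i^2r_i)^{1/3}(p_i/r_i)^{1/3}\le r(\psi)^{1/3}\Bigl(\sum_i\sqrt{p_i/r_i}\Bigr)^{2/3}.
\]
Let $\mu$ be the rate of $\cS$.
Using $\sum_i\sqrt{p_i/m}\le1$, we conclude that
\[
\sqrt{\frac{\mu/m}{r(\psi)}}
\le\sum_i\sqrt{\frac{p_i}m}\sqrt{\frac\mu{r_i}}
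\le\sum_i\sqrt{\frac{p_i}m}\,\bigl(\Phi(\psi_i)+\eta\bigr)
\le\Phi(\psi)+\eta .\qedhere
\]
\end{proof}

The next lemma is the heart of the paper.
Its point is that the increase of the defect tends to zero with the rate.

\begin{lemma}\label{lem:square}
Let $\cS$ have defect at most $\eta\le1$, and suppose that the rate $\mu'=2\mu$ of $\cS^2$ is at most $2^{-16}$.
Then $\cS^2$ has defect at most $\eta+14(\mu')^{1/4}$.
\end{lemma}

\begin{proof}
Let $A$ be the test of $\cS$, let $\psi\in\cH\otimes\cH$ be a state, and put $r=r(\psi)$.
If $r\ge\sqrt{\mu'}$, then $\sqrt{\mu'/r}\le(\mu')^{1/4}$ and we are done.
So assume that $\rho:=\sqrt r$ satisfies $\rho<(\mu')^{1/4}\le1/16$.

Take a Schmidt decomposition $\psi=\sum_i\sqrt{\lambda_i}\,u_i\otimes v_i$ in which $\lambda_1$ is the largest coefficient.
Since $A\otimes A\preceq P_\cH\otimes I$, we have
\[
1-r\le\tfrac12\Bigl(1+\sum_i\lambda_i^2\Bigr)\le\tfrac12(1+\lambda_1),
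\qquad\text{and so}\qquad\lambda_1\ge1-2r .
\]
Group together the factors on which each copy of $A$ acts, and let $e=u_1\otimes u_1$ and $f=v_1\otimes v_1$.
Then
\[
\psi\otimes\psi=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,(u_i\otimes u_j)\otimes(v_i\otimes v_j)=\lambda_1\,e\otimes f+\zeta,
\]
where $\|\zeta\|^2=1-\lambda_1^2\le4r$.
For $(i,j)\ne(1,1)$, the vector $u_i\otimes u_j$ is orthogonal to $e$ and the vector $v_i\otimes v_j$ is orthogonal to $f$.
Thus $\zeta\in e^\perp\otimes f^\perp$.
With $r_1=r(u_1)$ and $r_2=r(v_1)$, this yields
\[
|\langle Ae\otimes Af,\zeta\rangle|=|\langle(I-A)e\otimes(I-A)f,\zeta\rangle|\le\sqrt{r_1r_2}\,\|\zeta\|,
\]
where we used $(I-A)^2\preceq I-A$.

Let $\sigma=1-(1-r_1)(1-r_2)$, and note that $\sigma\ge\max\{r_1,r_2\}\ge\sqrt{r_1r_2}$.
Expanding the acceptance probability gives
\[
1-r\le\lambda_1^2(1-\sigma)+2\sigma\|\zeta\|+\|\zeta\|^2=1-\sigma\bigl(\lambda_1^2-2\|\zeta\|\bigr).
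\]
Hence $r\ge\sigma(1-4\rho^2-4\rho)\ge\sigma(1-5\rho)$, and in particular $\sigma\le2r$.
It follows that $r_1r_2\le\sigma(r_1+r_2)/2\le r(r_1+r_2)$, so $\sigma\ge(1-r)(r_1+r_2)$.
Altogether,
\begin{equation}\label{eq:additive}
r\ge(1-6\rho)(r_1+r_2)>0 .
\end{equation}

By the convexity of $z\mapsto z^{-1/2}$, the hypothesis on $\cS$ and Observation~\ref{obs:spread},
\[
\sqrt{\frac{2\mu}{r_1+r_2}}\le\frac12\Bigl(\sqrt{\frac\mu{r_1}}+\sqrt{\frac\mu{r_2}}\Bigr)\le\Phi(u_1\otimes v_1)+\eta\le2 .
\]
As $6\rho\le3/8$, we have $(1-6\rho)^{-1/2}\le1+6\rho$.
So~\eqref{eq:additive} implies $\sqrt{\mu'/r}\le\Phi(u_1\otimes v_1)+\eta+12\rho$.
Finally, $\|\psi-u_1\otimes v_1\|^2=2-2\sqrt{\lambda_1}\le4r$, and therefore $\Phi(u_1\otimes v_1)\le\Phi(\psi)+2\rho$.
We obtain $\sqrt{\mu'/r}\le\Phi(\psi)+\eta+14\rho$.
\end{proof}

Given an integer $m_0$, we define the \emph{tree samplers} by
\[
\cT_0=m_0\cdot\mathbf 1\qquad\text{and}\qquad\cT_h=(4\cdot\cT_{h-1})^2 .
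\]

\begin{lemma}\label{lem:tree}
Let $0<\eta\le1$ and $m_0=\lceil(75/\eta)^4\rceil$.
For every $h\ge0$, the sampler $\cT_h$ has $m_08^h$ positions, reveals $2^h$ of them, and has defect at most $\eta$.
Its space satisfies $\log\dim\cH\le2^h(\log m_0+4+\log|\Sigma|)$.
\end{lemma}

\begin{proof}
The first two claims are immediate, and they show that $\cT_j$ has rate $2^{-j}/m_0\le2^{-16}$.
By Lemmas~\ref{lem:choice} and~\ref{lem:square} and induction, the defect of $\cT_h$ is at most
\[
14\,m_0^{-1/4}\sum_{j=1}^h2^{-j/4}\le75\,m_0^{-1/4}\le\eta .
\]
The numbers $\ell_h=\log\dim\cH$ satisfy $\ell_0=\log m_0+\log|\Sigma|$ and $\ell_h+4=2(\ell_{h-1}+4)$.
\end{proof}

\section{Protocol for Gap-CSP}\label{sec:protocol}

We fix the constants
\[
\theta=\frac{\gamma}{48\Delta},\qquad\eta=\frac{\gamma}{1000\Delta},\qquad\kappa=\frac{\eta}{4K^2},
\]
where $K$ is from Lemma~\ref{lem:product}, and we take $m_0$ as in Lemma~\ref{lem:tree}.
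We may assume that $q\le\sqrt{\eta n}$, because replacing $q$ by $\min\{q,\sqrt{\eta n}\}$ only affects the constants in Theorem~\ref{thm:main}.

\paragraph{High level description of the protocol.}
Each proof consists of about $q/\log n$ registers.
A register uses $O(\log n)$ qubits to name a small block of variables, and another $O(\log n)$ qubits to reveal about $\log n$ variables of this block through a tree sampler.
The verifier runs one of three tests.
The first forces the registers to be independent, the second forces them to reveal the variables evenly, and the third looks for a violated constraint.

\paragraph{The construction.}
Let
\[
h=\lceil\log\log n\rceil,\qquad\tau=2^h,\qquad B=m_0\tau^3,\qquad
t=\lceil q/\tau\rceil+6\Delta,\qquad m=\Bigl\lceil\frac{2n}{tB}\Bigr\rceil .
\]
Let $\cR=m\cdot\cT_h$, with space $\cH_\cR$ and test $A_\cR$.
By Lemmas~\ref{lem:choice} and~\ref{lem:tree}, it has defect at most $\eta$.
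Each proof is a state of the sampler $\cR^t$, and we call the $t$ tensor factors \emph{registers}.
The positions of a register fall into $m$ \emph{blocks} of size $B$, and a basis vector of the register reveals $\tau$ positions of a single block.

The sampler $\cR^t$ has $N=tmB$ positions and reveals $T=t\tau$ of them.
We denote its rate by $\nu=T^2/N$, so that $\cR$ has rate $\nu/t$.
Since $\log n\le\tau\le2\log n$ and $q\le T\le q+O(\log n)$, for large $n$ we have
\begin{equation}\label{eq:parameters}
2n\le N\le3n,\qquad T=O(q),\qquad\frac{q^2}{3n}\le\nu\le\eta .
\end{equation}
By Lemma~\ref{lem:tree}, a register has $\log m+O(\tau)=O(\tau)$ qubits.
Hence the length of a proof is $O(q)$.

Next we store the vertices of $G$ at some of the positions.

\begin{lemma}\label{lem:placement}
One can compute in polynomial time an injection from $V(G)$ to the positions such that adjacent vertices lie in different registers and any two blocks are joined by at most one edge.
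\end{lemma}

\begin{proof}
We place the vertices one at a time.
Besides the two required properties, we maintain that two vertices with a common neighbor in $G$ lie in different blocks.
When placing $v$, we avoid
\begin{itemize}
\item the fewer than $n$ occupied positions,
\item the registers of the placed neighbors of $v$, which have at most $\Delta N/t\le n/2$ positions,
\item the at most $\Delta^2$ blocks containing a placed vertex that shares a neighbor with $v$, and
\item the at most $\Delta^2B$ blocks already joined by an edge to the block of a placed neighbor of $v$.
\end{itemize}
This excludes at most $3n/2+2\Delta^2B^2<N$ positions.
The placed neighbors of $v$ lie in distinct blocks, and none of these was joined to the block of $v$ before.
So all three properties are preserved.
\end{proof}

We identify vertices with their positions, and extend every assignment by a fixed symbol on the unused positions.
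The three tests are the following.
\begin{itemize}
\item The \emph{product test} is $\Pi=P_{\cH_\cR}^{\otimes t}$.
\item The \emph{spread test} is $U=A_\cR^{\otimes t}$, the test of $\cR^t$.
\item The \emph{constraint test} $C$ measures the first proof in the standard basis.
It rejects if both ends of some edge are revealed and their labels violate that edge.
\end{itemize}
The acceptance operator of the verifier is
\[
M=(1-\kappa)\,\Pi+\kappa V,\qquad\text{where } V=\tfrac12(U+C).
\]
It is nonnegative by Observation~\ref{obs:basic}.
It is implemented in polynomial time by swap tests, measurements in the standard basis and classical computation.

We start with completeness.

\begin{lemma}\label{lem:completeness}
The protocol is $T$-local, with completeness $\comp\ge1-\kappa\nu/2$.
\end{lemma}

\begin{proof}
Let both proofs be the honest state $\Psi_x$.
Its coordinate at $\ket{\omega,y}$ depends only on $x_{S(\omega)}$, so it is a $T$-junta.
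The product test accepts with certainty.
By Observation~\ref{obs:basic}, the spread test rejects with a probability $r_0\le\nu$ that does not depend on $x$ or on the instance.
After ordering the edges, we can write the probability that the constraint test rejects as
\[
\E_\omega\sum_{e\subseteq S(\omega)}\viol_e(x)\prod_{e'\subseteq S(\omega),\ e'<e}\bigl(1-\viol_{e'}(x)\bigr).
\]
Each product is a $T$-junta.
Thus Definition~\ref{def:local} holds with $\comp=1-\kappa r_0/2$, and a satisfying assignment is accepted with probability $\comp$.
\end{proof}

For soundness, we first treat proofs whose registers are independent.

\begin{lemma}\label{lem:birthday}
Suppose that the instance is far.
If $\psi=\psi_1\otimes\dots\otimes\psi_t$ has spread at least $1-\theta$, then the constraint test rejects $\psi\otimes\psi$ with probability at least $\gamma\nu/200$.
\end{lemma}

\begin{proof}
Let $\bar p=T/N$ and $p_w=p_\psi(w)$.
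As $\sum_wp_w=T$, we have
\[
\frac1N\sum_w\Bigl(\sqrt{p_w/\bar p}-1\Bigr)^2=2-2\Phi(\psi)\le2\theta .
\]
Call a position $w$ \emph{good} if $\bar p/4\le p_w\le9\bar p/4$, and call an edge good if both its ends are.
At most $8\theta N\le24\theta n$ positions are not good, so at most $24\theta\Delta n=\gamma n/2$ edges are not good.
Hence every assignment violates at least $\gamma n/2$ good edges.

Let $Z$ be the number of good edges that the test finds violated.
For a good position $w$, let $\mathcal D_w$ be the distribution of its label, conditioned on $w$ being revealed.
The ends of an edge lie in different registers, and the outcomes of different registers are independent.
Therefore
\[
\E Z=\sum_{\text{good edges }uv}p_up_v\Pr_{\mathcal D_u\times\mathcal D_v}[uv\text{ is violated}] .
\]
The probabilities in this sum add up to the expected number of violated good edges when each good position $w$ gets an independent label from $\mathcal D_w$.
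This expectation is at least $\gamma n/2$, so
\[
\E Z\ge\frac{\bar p^2}{16}\cdot\frac{\gamma n}2\ge\frac{\gamma\nu}{96}.
\]

Write $Z=\sum_{\{a,b\}}Z_{ab}$, where $Z_{ab}$ counts the edges between registers $a$ and $b$.
Each register reveals positions of one block, so $Z_{ab}\in\{0,1\}$ by Lemma~\ref{lem:placement}.
In $\E Z^2$, the terms $Z_{ab}^2$ contribute $\E Z$, and the terms with disjoint pairs of registers contribute at most $(\E Z)^2$.
For the remaining terms, condition on the outcomes of registers $a$ and $b$.
The positions revealed by $a$ have at most $\Delta\tau$ neighbors, so the conditional expectation of $\sum_{b'\notin\{a,b\}}Z_{ab'}$ is at most
\[
\frac94\,\Delta\tau\bar p=\frac{9\Delta\nu}{4t}\le\frac12 .
\]
The same holds with $a$ and $b$ exchanged, so these terms contribute at most $\E Z$.
By the Cauchy--Schwarz inequality,
\[
\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{\E Z}{2+\E Z}\ge\frac{\gamma\nu}{200}.\qedhere
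\]
\end{proof}

\begin{lemma}\label{lem:independent}
If the instance is far, then $(I-V)[\psi\otimes\psi]\ge(1+2\eta)\nu/2$ for every state $\psi=\psi_1\otimes\dots\otimes\psi_t$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi(\psi)$.
The sampler $\cR$ has rate $\nu/t$ and defect at most $\eta$.
By convexity and Observation~\ref{obs:spread},
\[
\sum_ar(\psi_a)\ge\frac\nu t\sum_a\bigl(\Phi(\psi_a)+\eta\bigr)^{-2}\ge\nu\,(\Phi+\eta)^{-2}.
\]
The spread test accepts with probability $\prod_a(1-r(\psi_a))$.
So it rejects with probability at least $1-e^{-z}\ge z-z^2/2$, for every $z$ with $0\le z\le\nu(\Phi+\eta)^{-2}$.
Recall that $\nu\le\eta$.
\begin{itemize}
\item If $\Phi<1-\theta$, then $\Phi+\eta\le1-\theta/2$, and we can take $z=(1+\theta)\nu$.
The spread test rejects with probability at least $(1+\theta-2\eta)\nu\ge(1+2\eta)\nu$.
\item If $\Phi\ge1-\theta$, we use $\Phi\le1$ and take $z=(1-2\eta)\nu$.
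The spread test rejects with probability at least $(1-3\eta)\nu$.
By Lemma~\ref{lem:birthday}, the constraint test rejects with probability at least $\gamma\nu/200\ge5\eta\nu$.
\end{itemize}
In both cases the two rejection probabilities add up to at least $(1+2\eta)\nu$.
\end{proof}

\begin{lemma}\label{lem:soundness}
If the instance is far, then $\hsep(M)\le1-(1+\eta)\kappa\nu/2$.
\end{lemma}

\begin{proof}
Let $\phi,\phi'$ be the two proofs, and put $\delta=(I-\Pi)[\phi\otimes\phi']$ and $\beta=(I-V)[\phi\otimes\phi']$.
The verifier rejects with probability $(1-\kappa)\delta+\kappa\beta$.
Take $\psi$ from Lemma~\ref{lem:product}.
Since $(I-V)^{1/2}$ is a contraction, we have $\|(I-V)^{1/2}(\psi\otimes\psi)\|\le\sqrt\beta+K\sqrt\delta$.
Lemma~\ref{lem:independent} and the Cauchy--Schwarz inequality give
\[
\frac{(1+2\eta)\nu}2\le\bigl(\sqrt\beta+K\sqrt\delta\bigr)^2
\le\Bigl(\frac1\kappa+\frac{K^2}{1-\kappa}\Bigr)\bigl(\kappa\beta+(1-\kappa)\delta\bigr).
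\]
The first factor on the right is at most $(1+2\kappa K^2)/\kappa=(1+\eta/2)/\kappa$.
The claim follows because $1+2\eta\ge(1+\eta)(1+\eta/2)$.
\end{proof}

By Lemmas~\ref{lem:completeness} and~\ref{lem:soundness} and~\eqref{eq:parameters}, the gap is at least $\kappa\eta\nu/2\ge\kappa\eta q^2/(6n)$.
This proves Theorem~\ref{thm:main}, with a protocol that is $O(q)$-local.

\section{Polynomials with Nonnegative Coefficients}\label{sec:sos}

From now on we fix $\Sigma=\{\pm1\}^3$, $\Delta=10^5+1$ and $\gamma=1/7$.
We need a far instance that looks satisfiable to the sum-of-squares hierarchy.
In a random \textsc{3-XOR} system, the equations $z_iz_jz_l=b$ are chosen independently, each with a uniform triple of distinct variables and a uniform sign $b$.

\begin{theorem}[\cite{Gri01,Sch08}]\label{thm:xor}
There is $\alpha_0>0$ such that, with probability $1-o(1)$, a random \textsc{3-XOR} system with $k$ variables and $100k$ equations admits a pseudo-expectation of degree $\alpha_0k$ on $\{\pm1\}^k$ with $\pE[(z_iz_jz_l-b)g]=0$ for every equation and every $g$ of degree at most $\alpha_0k-3$.
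\end{theorem}

\begin{lemma}\label{lem:instance}
There is $\alpha>0$ such that for all large $n$ there are a far instance with $n$ vertices, a map $z\mapsto x(z)$ from a cube to its assignments, and a pseudo-expectation of degree $\alpha n$ on this cube, with the following properties.
Every label of $x(z)$ depends on at most three bits of $z$, and $\pE[\viol_e(x(z))\,g(z)]=0$ for every edge $e$ and every $g$ of degree at most $\alpha n-3$.
\end{lemma}

\begin{proof}
Take a random system as in Theorem~\ref{thm:xor} with $k=\lfloor n/101\rfloor$.
By Hoeffding's inequality and a union bound, with probability $1-o(1)$ every $z$ violates at least a third of the equations.
Discard each equation that shares a variable with more than $10^5$ others.
In expectation an equation shares a variable with at most $900$ others.
By Markov's inequality applied twice, with probability at least $1/2$ we discard at most a sixth of the equations.
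Fix a system for which these two events and the conclusion of Theorem~\ref{thm:xor} hold.
Every $z$ violates at least $100k/6\ge n/7$ of the remaining equations.

Create a vertex for each variable and for each remaining equation, and add isolated vertices until there are $n$.
Join each equation to its three variables, so that all degrees are at most $\Delta$.
The edge between an equation and its $j$-th variable requires that the label of the equation satisfies the equation, and that the $j$-th entry of this label equals the first entry of the label of the variable.
Given any assignment, let $z$ consist of the first entries of the labels of the variables.
Each equation violated by $z$ is incident with a violated edge, so the instance is far.

In $x(z)$, label each equation by the values of its three variables, the variable $i$ by $(z_i,1,1)$, and the added vertices by $(1,1,1)$.
An edge $e$ at the equation $z_iz_jz_l=b$ then has $\viol_e(x(z))=(1-bz_iz_jz_l)/2$.
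We can take $\alpha=\alpha_0/102$.
\end{proof}

The following lemma is an instance of the low-degree reductions of~\cite{HNW19}.

\begin{lemma}\label{lem:transfer}
Consider a $T$-local protocol with completeness $\comp$, and let $M$ be its measurement for the instance of Lemma~\ref{lem:instance}.
Then $\sos_D(f_M)\ge\comp$ for $4\le D\le\alpha n/(3T)$, and $\dps_R(M)\ge\comp$ for $1\le R\le\alpha n/(12T)$.
\end{lemma}

\begin{proof}
Every coordinate of $\Psi_{x(z)}$ depends on at most $3T$ bits of $z$, so it has degree at most $3T$.
For a polynomial $g$ of degree at most $D$ in the coordinates of $\cH$, we may thus define
\[
\pE'[g]=\pE\bigl[g(\Psi_{x(z)})\bigr].
\]
This functional is normalized, and it is nonnegative on squares of polynomials of degree at most $D/2$.
Since $\|\Psi_{x(z)}\|=1$ for all $z$, it is a pseudo-expectation on the sphere.
The functions $g_e(x(z))$ of Definition~\ref{def:local} have degree at most $3T\le\alpha n-3$, and therefore
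\[
\pE'[f_M]=\comp-\sum_e\pE\bigl[\viol_e(x(z))\,g_e(x(z))\bigr]=\comp .
\]

For the second claim, take $D=4R$ and $\rho=\pE'[(uu^{\mathsf T})^{\otimes2R}]$.
This real symmetric matrix is positive semidefinite, because $\langle w,\rho w\rangle=\pE'[\langle w,u^{\otimes2R}\rangle^2]$ for real $w$.
It has trace one, is supported on the symmetric subspace of all $2R$ systems, and is unchanged when any system is transposed.
Its marginal on two systems is $\pE'[(uu^{\mathsf T})^{\otimes2}]$, on which $M$ has value $\pE'[f_M]=\comp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
There are constants $C_1\ge1\ge c_1>0$ such that the protocol of Section~\ref{sec:protocol} has length at most $C_1q$, is $C_1q$-local, and has gap at least $c_1q^2/n$.
Let $c\le\min\{c_1/2,1/(2C_1)\}$, and set
\[
q=\frac{\log d}{C_1}\qquad\text{and}\qquad n=\Bigl\lfloor\frac{c_1q^2}\varepsilon\Bigr\rfloor .
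\]
For large $d$, the bound $\varepsilon\le c$ gives $n\ge q^2$, and the bound $\varepsilon\ge d^{-c}$ gives $\log n\le2\log q+q/2\le q$.
So the protocol exists for these parameters, and its gap is at least $\varepsilon$.
Pad its space to dimension $d$, and let $M$ be its measurement for the instance of Lemma~\ref{lem:instance}.
This instance is far, so
\[
\max_{\|u\|=1}f_M(u)\le\hsep(M)\le\comp-\varepsilon .
\]
On the other hand, Lemma~\ref{lem:transfer} gives $\sos_D(f_M)\ge\comp$ for $4\le D\le\alpha n/(3C_1q)$.
The last quantity is $\Omega(\varepsilon^{-1}\log d)$, so the theorem holds when $c$ is small enough.
\end{proof}

\section{The Doherty--Parrilo--Spedalieri Hierarchy}\label{sec:dps}

To make the gap close to one, we amplify the protocol as Harrow and Montanaro~\cite{HM13} do.
We include the argument in order to check that it preserves locality.
The amplified measurement need not be nonnegative.

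\begin{lemma}\label{lem:amplify}
For all $\varepsilon,\delta>0$ there is an integer $L$ such that every $T$-local protocol of length $\ell$ and gap at least $\varepsilon$ yields an $L(T+2)$-local protocol of length $L\ell$, completeness at least $1-\delta$ and soundness at most $\delta$.
\end{lemma}

\begin{proof}
Choose $j$ with $(1-1/(32K^2))^j\le\delta$, and then $k$ such that $\xi:=e^{-k\varepsilon^2/2}$ is at most $\min\{1/4,\delta/j\}$.
Let $M$ be the original measurement on $\cH\otimes\cH$.
Let $H$ be the measurement on $\cH^{\otimes2k}$ that applies $M$ to $k$ disjoint pairs of factors, and accepts if at least $k(\comp+\sound)/2$ of them accept.
Define
\[
M_1=\tfrac12P_\cH^{\otimes2k}+\tfrac12H\otimes I,\qquad M'=M_1^{\otimes j},\qquad L=2kj .
\]

Suppose that the instance is far.
By Hoeffding's inequality, $H$ accepts every product of $2k$ states with probability at most $\xi\le1/4$.
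If $P_\cH^{\otimes2k}$ rejects $\phi\otimes\phi'$ with probability at most $1/(16K^2)$, then by Lemma~\ref{lem:product} this state is within distance $1/4$ of such a product in each proof.
In that case $H\otimes I$ accepts it with probability at most $1/4+2\cdot1/4$.
Hence $\hsep(M_1)\le1-1/(32K^2)$.
The operator $M_1$ is \emph{separable}, meaning that it is a sum of tensor products of positive semidefinite operators on the two proofs.
Indeed, $P_\cH$ is proportional to the average of $\proj\phi\otimes\proj\phi$ over all states $\phi$.
For separable measurements one has $\hsep(M_1^{\otimes j})=\hsep(M_1)^j$~\cite{HM13}.
Thus $\hsep(M')\le\delta$.

Let the new honest proof be $\Psi_x^{\otimes L}$, whose coordinates are $LT$-juntas.
Two copies of it are accepted with probability $F(M[\Psi_x\otimes\Psi_x])$, where
\[
F(y)=\Bigl(\tfrac12+\tfrac12\Pr\bigl[\mathrm{Bin}(k,y)\ge k(\comp+\sound)/2\bigr]\Bigr)^j
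\]
is a polynomial of degree at most $L$.
Hoeffding's inequality gives $F(\comp)\ge1-j\xi\ge1-\delta$.
Write $F(\comp-y)=F(\comp)-yF_1(y)$ with $\deg F_1<L$, and substitute $y=\sum_e\viol_e(x)g_e(x)$, which is a sum of $(T+2)$-juntas.
This gives the second condition of Definition~\ref{def:local}, with completeness $F(\comp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dps}]
Apply Lemma~\ref{lem:amplify} to the protocol of Section~\ref{sec:protocol} with $q=\sqrt n$.
For some $C_2$ depending only on $\delta$, the result has length at most $C_2\sqrt n$ and is $C_2\sqrt n$-local.
Take $n=\lfloor(\log d)^2/C_2^2\rfloor$, pad the space to dimension $d$, and let $M$ be the measurement for the instance of Lemma~\ref{lem:instance}.
Then $\hsep(M)\le\delta$, while Lemma~\ref{lem:transfer} gives $\dps_R(M)\ge1-\delta$ for all $R\le\alpha\sqrt n/(12C_2)$.
This bound on $R$ is $\Omega(\log d)$.
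\end{proof}

\section{Optimality of the Proof Length}\label{sec:optimal}

Lemma~\ref{lem:transfer} also turns upper bounds for the hierarchies into lower bounds for protocols.
We use the two-party case of a de Finetti theorem of Gay and Jeronimo, which builds on~\cite{BKS14}.
It holds even without the conditions on transposes.

\begin{theorem}[\cite{GJ26}]\label{thm:definetti}
Let $d,R\ge2$, and let $M$ be a nonnegative measurement on $\bC^d\otimes\bC^d$.
Then $\dps_R(M)\le\hsep(M)+4\sqrt{(\log d)/(R-1)}$.
\end{theorem}

\begin{corollary}
With $\Sigma,\Delta,\gamma$ as in Section~\ref{sec:sos}, let $T,\ell\ge1$.
Every $T$-local protocol of length $\ell$ with nonnegative measurements has gap $O(\sqrt{\ell T/n})$.
In particular, if $T=O(\ell)$ and the gap is constant, then $\ell=\Omega(\sqrt n)$.
\end{corollary}

\begin{proof}
Let $R=\lfloor\alpha n/(12T)\rfloor$.
If $R<2$, then $T=\Omega(n)$ and there is nothing to prove.
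Otherwise, let $M$ be the measurement for the instance of Lemma~\ref{lem:instance}.
Lemma~\ref{lem:transfer} and Theorem~\ref{thm:definetti} give $\comp\le\dps_R(M)\le\sound+4\sqrt{\ell/(R-1)}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We gave unentangled proofs of length $O(\sqrt n)$ for \GCSP{}.
They show that $\Theta(\log d)$ is the sum-of-squares degree needed for quartic forms with nonnegative coefficients at small constant error.

Several questions remain.
For small $\varepsilon$, this degree lies between $\varepsilon^{-1}\log d$ and $\varepsilon^{-2}\log d$ up to constants.
Which dependence is correct?
Does \textsc{3-SAT} with $n$ clauses itself have unentangled proofs of $O(\sqrt n)$ qubits?
A PCP of linear size would give this, but it might not be necessary.
Our swap tests act jointly on the two proofs, and we do not know whether the same length is possible with the unentangled measurements of~\cite{NZ23}, or with perfect completeness.
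Finally, Section~\ref{sec:optimal} leaves open whether verifiers with negative entries can go below $\sqrt n$ qubits, a barrier discussed in~\cite{AIM14}.

\end{document}
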